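# The bounded Hochschild cohomology of noncommutative analytic Toeplitz algebras vanishes in all positive degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak A$ be the noncommutative disc algebra and $\mathfrak L$ the left regular free semigroup algebra on any set of at least two generators. We prove that $H^n(\mathfrak A,\mathfrak L)=H^n(\mathfrak L,\mathfrak L)=0$ for every $n\ge1$, by constructing a contracting homotopy of norm at most one. Cochains are only assumed to be bounded. With one generator the statement fails in degree two. We also prove that $H^1(\mathfrak A,\mathfrak A)=0$ and that derivations from $\mathfrak A$ into $\mathfrak L$ are automatically continuous.

## 1. Introduction

Let $\Lambda$ be a nonempty set of letters, $\mathbb F_\Lambda^+$ the free monoid on $\Lambda$, and $\mathcal F=\ell^2(\mathbb F_\Lambda^+)$. We identify words with the standard basis vectors of $\mathcal F$ and write $e$ for the empty word. Each word $v$ defines an isometry $L_v\colon w\mapsto vw$. The norm-closed span of the $L_v$ is Popescu's noncommutative disc algebra $\mathfrak A=\mathfrak A_\Lambda$. Their weak-operator closed span is the left regular free semigroup algebra, or noncommutative analytic Toeplitz algebra, $\mathfrak L=\mathfrak L_\Lambda$.

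For a Banach algebra $\mathcal B$ and a Banach bimodule $X$, let $C^n(\mathcal B,X)$ be the space of bounded $n$-linear maps $\mathcal B^n\to X$, with $C^0(\mathcal B,X)=X$. Put
$$
\begin{aligned}
\partial\phi(a_1,\dots,a_{n+1})={}&a_1\phi(a_2,\dots,a_{n+1})+\sum_{i=1}^n(-1)^i\phi(a_1,\dots,a_ia_{i+1},\dots,a_{n+1})\\
&+(-1)^{n+1}\phi(a_1,\dots,a_n)a_{n+1}.
\end{aligned}
$$
The cohomology of this complex is denoted by $H^n(\mathcal B,X)$.

### Previous results

Huang, Ma and Wei proved that $H^1(\mathfrak A,\mathfrak L)=0$ [HMW, Theorem 4.5]. They also showed that normal derivations of $\mathfrak L$ are inner, and that $H^n(\mathfrak A,\mathbb C)=0$ for $n\geq2$ when $\Lambda$ is finite. Here $\mathfrak A$ acts on $\mathbb C$ through the constant coefficient. The group $H^1(\mathfrak A,\mathbb C)$ had been computed by Popescu [P]. Three questions are posed in [HMW]:

- Is every derivation $\mathfrak A\to\mathfrak L$ continuous? (Question 3.7)
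- Is every derivation of $\mathfrak L$ normal? (Question 5.2)
- What is $H^n(\mathfrak A,X)$ for $n\ge2$, in particular for $X=\mathfrak L$? (Question 6.4)

Huang and Ma [HM] extended the degree-one theorem, with a norm estimate, to algebras of strongly connected directed graphs. They also raised the question of an analogue, for the norm-closed algebras, of Sakai's theorem on derivations of simple C\*-algebras. In a related direction, Shamovich [Sh] proved that quasi-inner automorphisms of the free semigroup algebra are inner.

For von Neumann algebras $M$, the recent preprint [O] proves the Kadison–Ringrose conjecture $H^n(M,M)=0$. Its method averages over unitaries, and $\mathfrak L$ contains no nonscalar unitaries.

To my knowledge, when $|\Lambda|\ge2$ neither $H^n(\mathfrak A,\mathfrak L)$ nor $H^n(\mathfrak L,\mathfrak L)$ was known for any $n\ge2$.

### New results

Throughout, $\mathcal B$ denotes either $\mathfrak A$ or $\mathfrak L$.

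**Theorem A.** *Let $\Lambda$ be any set with $|\Lambda|\ge2$. There are linear contractions $h_n\colon C^n(\mathcal B,\mathfrak L)\to C^{n-1}(\mathcal B,\mathfrak L)$, $n\geq 1$, such that $\partial h_n+h_{n+1}\partial=\mathrm{id}$. Consequently*
$$
H^n(\mathfrak A,\mathfrak L)=H^n(\mathfrak L,\mathfrak L)=0\qquad\text{for all }n\ge1,
$$
*and every bounded cocycle $\phi$ of positive degree equals $\partial\psi$ for some $\psi$ with $\|\psi\|\le\|\phi\|$.*

**Theorem B.** *Let $\Lambda$ be any nonempty set. No continuity is assumed below.*

1. *Every derivation $\mathcal B\to\mathfrak L$ has the form $a\mapsto aT-Ta$ with $T\in\mathfrak L$.*
2. *Every derivation $\mathfrak A\to\mathfrak A$ has this form with $T\in\mathfrak A$. In particular, $H^1(\mathfrak A,\mathfrak A)=0$.*

The case $n=1$, $\mathcal B=\mathfrak A$ of Theorem A recovers the main theorem of [HMW] for $|\Lambda|\geq2$. The cases $n\ge2$ answer their third question for $X=\mathfrak L$. Theorem B(1) answers the first two questions affirmatively. Theorem B(2) is the analogue of Sakai's theorem for $\mathfrak A$.

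**Proposition C.**

1. *If $|\Lambda|=1$, then $H^2(\mathcal B,\mathfrak L)\ne0$.*
2. *If $\Lambda$ is infinite, then $H^n(\mathfrak A,\mathbb C)\ne0$ for every $n\ge2$.*

Part (1) is a classical phenomenon for the disc algebra (cf. [J1]), included to show that the hypothesis of Theorem A is sharp. Part (2) shows that the finiteness assumption in the scalar theorem of [HMW] is necessary.

Johnson [J2] and Raeburn–Taylor [RT] proved that every Banach algebra $A$ with $H^2(A,A)=H^3(A,A)=0$ has the stability property stated next. Theorem A therefore gives the following.

**Corollary D.** *Let $|\Lambda|\ge2$ and let $m_0$ be the product of $\mathfrak L$. There are $\delta,C>0$ with the following property. For every associative bounded bilinear product $m$ on $\mathfrak L$ with $\|m-m_0\|<\delta$, there is a linear isomorphism $\Phi$ of $\mathfrak L$ such that $\Phi(m(a,b))=\Phi(a)\Phi(b)$ and $\|\Phi-\mathrm{id}\|\le C\|m-m_0\|$.*

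### Method

For $|\Lambda|=d<\infty$ and a bounded linear map $F\colon\mathfrak A\to\mathfrak L$, we take a generalized limit of the averages
$$
d^{-k}\sum_{|u|=k}L_u^*F(L_u).
$$
These averages need not lie in $\mathfrak L$, and the free monoid has no invariant mean. We show that the limit nevertheless lies in $\mathfrak L$ and behaves like an invariant mean.

The proof begins with an estimate along periodic tensors (Lemma 2.1). The main step (Lemma 3.1) transfers this estimate to the uniform average over all words, by using a random unit vector of large degree in the period.

Averaging one variable of a cocycle is a classical technique of Johnson, Kadison and Ringrose; see [SS]. A version based on a random walk and a martingale appears in [O]. Averaging with powers of a single isometry, together with growth estimates, is used in degree one in [HMW]. The proof of Theorem A uses no cohomological result from these sources.

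## 2. Preliminaries and a growth estimate

Inner products are linear in the first variable. Let $\mathcal F_k=\ell^2(\Lambda)^{\otimes k}$ be the closed span of the words of length $k$. Its elements are called *homogeneous of degree $k$*. We write tensor products as juxtaposition, and put $L_\alpha\xi=\alpha\xi$ for homogeneous $\alpha$. For $\alpha,\beta\in\mathcal F_k$,
$$
L_\beta^*L_\alpha=\langle\alpha,\beta\rangle1,\qquad\text{so}\qquad \|L_\alpha\|=\|\alpha\|\quad\text{and}\quad L_\alpha\in\mathfrak A. \tag{2.1}
$$
If $\gamma$ is a homogeneous unit vector, then $\xi\mapsto\xi\gamma$ is an isometry commuting with $\mathfrak L$. Hence
$$
\langle T(\xi\gamma),\eta\gamma\rangle=\langle T\xi,\eta\rangle\qquad(T\in\mathfrak L,\ \xi,\eta\in\mathcal F). \tag{2.2}
$$

We use three standard facts. See [DP], and [HMW, §2] for arbitrary $\Lambda$.

**(F1)** A bounded operator $T$ lies in $\mathfrak L$ if and only if $Tv=(Te)v$ for all words $v$. Such a $T$ is determined by its coefficients $\widehat T(w)=\langle Te,w\rangle$, and $\widehat{ST}(w)=\sum_{uv=w}\widehat S(u)\widehat T(v)$.

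**(F2)** For finite $I\subseteq\Lambda$, the algebra $\mathfrak L_I$ is isometrically identified with the elements of $\mathfrak L$ whose coefficients are supported on $\mathbb F_I^+$. Deleting all other coefficients defines a contractive homomorphism $E_I\colon\mathfrak L\to\mathfrak L_I$.

**(F3)** The Cesàro means $\Sigma_k$ for the grading of $\mathcal F$ are contractions on $B(\mathcal F)$. They multiply $L_w$ and $L_w^*$ by $\max(0,1-|w|/k)$. For $T\in\mathfrak L$, the operator $\Sigma_k(T)$ is a finite sum of operators $L_\alpha$ with $\alpha$ homogeneous, so it lies in $\mathfrak A$.

**Lemma 2.1.** *Let $F\colon\mathcal B\to\mathfrak L$ be bounded and linear. Let $u,p,q$ be homogeneous unit vectors such that $s=pq$ has positive degree. Let $b\in\mathcal B$ satisfy $L_s^*b=0$. Then for every $M\ge1$,*
$$
\Big|\sum_{j=0}^{M-1}\big\langle F(L_uL_s^jb)e,\;us^jp\big\rangle\Big|\le\sqrt{2M}\,\|F\|\,\|b\|.
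$$

*Proof.* For $\lambda\in\mathbb T$ put
$$
a_\lambda=\sum_{j=0}^{M-1}\lambda^jL_uL_s^jb,\qquad
\xi_\lambda=\sum_{i=0}^{M-1}\lambda^i\,qs^i,\qquad
\eta_\lambda=\sum_{n=0}^{2M-2}\lambda^n\,us^{n+1}.
$$
Since $L_u$ and $L_s$ are isometries and $L_s^*b=0$, we have $a_\lambda^*a_\lambda=Mb^*b$. Each of the other two sums consists of unit vectors of distinct degrees. Thus
$$
\|a_\lambda\|=\sqrt M\|b\|,\qquad \|\xi_\lambda\|=\sqrt M,\qquad \|\eta_\lambda\|\le\sqrt{2M}.
$$
Integrate with respect to normalized Haar measure. Using $us^{i+j+1}=(us^jp)(qs^i)$ and (2.2), we get
$$
\begin{aligned}
\int_{\mathbb T}\langle F(a_\lambda)\xi_\lambda,\eta_\lambda\rangle\,d\lambda
&=\sum_{i,j=0}^{M-1}\langle F(L_uL_s^jb)(qs^i),us^{i+j+1}\rangle\\
&=M\sum_{j=0}^{M-1}\langle F(L_uL_s^jb)e,us^jp\rangle .
\end{aligned}
$$
The integral has modulus at most $M\sqrt{2M}\|F\|\|b\|$. ∎

The next lemma will let us pass from $\mathfrak A$ to $\mathfrak L$ without assuming normality.

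**Lemma 2.2.** *Let $\Gamma\colon\mathfrak L\to\mathfrak L$ be bounded and linear. Suppose that $\Gamma(1)=0$ and that $\Gamma(L_vb)=L_v\Gamma(b)$ for all words $v$ and all $b\in\mathfrak L$. Then $\Gamma=0$.*

*Proof.* We prove by induction on $|w|$ that $\widehat{\Gamma(b)}(w)=0$ for all $b\in\mathfrak L$. Choose a letter $q$, put $s=wq$, and let $z$ be the first letter of $s$.

Put $b_0=b-\widehat b(e)1$ and $b'=L_z^*b_0$. Since $b_0e\perp e$, we have $b'v=(b'e)v$ for all words $v$. So $b'\in\mathfrak L$ by (F1). The element $c=b_0-L_zb'\in\mathfrak L$ satisfies $L_z^*c=0$, and hence $L_s^*c=0$.

Apply Lemma 2.1 to $\Gamma$ and $c$, with $u=e$ and $p=w$. Every summand equals $\widehat{\Gamma(c)}(w)$, so
$$
M\,|\widehat{\Gamma(c)}(w)|\le\sqrt{2M}\,\|\Gamma\|\,\|c\|\qquad\text{for all }M.
$$
Therefore $\widehat{\Gamma(c)}(w)=0$.

Since $\Gamma(b)=L_z\Gamma(b')+\Gamma(c)$, the number $\widehat{\Gamma(b)}(w)$ is the coefficient of $w$ in $L_z\Gamma(b')$. This is zero if $w=e$. Otherwise $w=zw'$, and it equals $\widehat{\Gamma(b')}(w')$, which is zero by induction. ∎

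## 3. Averaging over a finite alphabet

In this section $2\le d=|\Lambda|<\infty$, and $F\colon\mathfrak A\to\mathfrak L$ is an arbitrary bounded linear map. Fix a Banach limit $\operatorname{LIM}$, that is, a shift-invariant state on $\ell^\infty(\mathbb N)$. For homogeneous vectors $\alpha,\beta$, possibly of different degrees, define
$$
B(\alpha,\beta)=B_F(\alpha,\beta)=\operatorname*{LIM}_k\;d^{-k}\sum_{|u|=k}\langle F(L_{u\alpha})e,\,u\beta\rangle ,
$$
where $u$ runs over words. This is sesquilinear on each $\mathcal F_m\times\mathcal F_n$, and $|B(\alpha,\beta)|\le\|F\|\|\alpha\|\|\beta\|$. Shift invariance gives
$$
B(\alpha,\beta)=d^{-n}\sum_{|v|=n}B(v\alpha,v\beta)\qquad(n\ge0). \tag{3.1}
$$

**Lemma 3.1.** *Let $\alpha,\beta,\gamma$ be homogeneous unit vectors with $L_{\beta\gamma}^*L_\alpha=0$. Then $B(\alpha,\beta)=0$.*

*Proof.* **Step 1: a matrix martingale.** Define an operator $K_n$ on the finite-dimensional space $\mathcal F_n$ by
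$$
\langle K_n\zeta,\zeta'\rangle=B(\zeta\alpha,\zeta'\beta).
$$
Then $\|K_n\|\le\|F\|$. Let $\tau_n$ be the normalized trace on $B(\mathcal F_n)$, and put $\|X\|_2=\tau_n(X^*X)^{1/2}$.

For $m\le n$ write $\mathcal F_n=\mathcal F_{n-m}\otimes\mathcal F_m$. By (3.1),
$$
(\tau_{n-m}\otimes\mathrm{id})(K_n)=K_m,\qquad \tau_m(K_m)=B(\alpha,\beta).
$$
The first identity says that $1\otimes K_m$ is the orthogonal projection of $K_n$ onto $1\otimes B(\mathcal F_m)$. Hence
$$
\|K_n-1\otimes K_m\|_2^2=\|K_n\|_2^2-\|K_m\|_2^2 .
$$
The sequence $\|K_n\|_2$ is therefore nondecreasing. As it is bounded,
$$
\varepsilon_m:=\sup_{n\ge m}\|K_n-1\otimes K_m\|_2\longrightarrow0\qquad(m\to\infty). \tag{3.2}
$$

**Step 2: periodic test vectors.** Put $t=\beta\gamma$ and let $\ell$ be its degree. Fix $M,m\ge1$. For a unit vector $r\in\mathcal F_m$ put
$$
\zeta_j=(rt)^jr\in\mathcal F_{n_j},\qquad n_j=(j+1)m+j\ell .
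$$
Apply Lemma 2.1 with $u$ any word, $p=r\beta$, $q=\gamma$, $s=rt$ and $b=L_{r\alpha}$. Its hypothesis holds because
$$
L_s^*b=L_t^*L_r^*L_rL_\alpha=L_t^*L_\alpha=0.
$$
The $j$th summand in that lemma is $\langle F(L_{u\zeta_j\alpha})e,u\zeta_j\beta\rangle$. Averaging over $|u|=k$ and applying $\operatorname{LIM}$, we obtain
$$
\Big|\sum_{j=0}^{M-1}\langle K_{n_j}\zeta_j,\zeta_j\rangle\Big|\le\sqrt{2M}\,\|F\|
\qquad\text{for every unit vector } r\in\mathcal F_m. \tag{3.3}
$$

**Step 3: a random period.** Let $r$ be uniformly distributed on the unit sphere of $\mathcal F_m$, which has complex dimension $N=d^m$. Write $P_\xi$ for the rank-one projection onto a unit vector $\xi$.

The operator $\mathbb E\,P_r^{\otimes k}$ has trace one, is supported on the symmetric tensors, and commutes with $U^{\otimes k}$ for all $U\in U(N)$. The symmetric tensors form an irreducible representation of $U(N)$. By Schur's lemma,
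$$
\mathbb E\,P_r^{\otimes k}=\binom{N+k-1}{k}^{-1}P_{\mathrm{sym}}\le k!\,N^{-k}\,1 .
$$
Up to a fixed permutation of tensor factors, $P_{\zeta_j}=P_r^{\otimes(j+1)}\otimes P_t^{\otimes j}$. Therefore
$$
\mathbb E\,P_{\zeta_j}\le(j+1)!\,d^{-(j+1)m}\,1=C_j^2\,d^{-n_j}\,1,\qquad C_j:=\big((j+1)!\,d^{j\ell}\big)^{1/2}.
$$
The constant $C_j$ does not depend on $m$. For any fixed operator $X$ on $\mathcal F_{n_j}$ it follows that
$$
|\mathbb E\langle X\zeta_j,\zeta_j\rangle|^2\le\mathbb E\|X\zeta_j\|^2=\operatorname{Tr}\big(X^*X\,\mathbb EP_{\zeta_j}\big)\le C_j^2\|X\|_2^2 . \tag{3.4}
$$
The last tensor factor of $\zeta_j$ is $r$, so
$$
\mathbb E\langle(1\otimes K_m)\zeta_j,\zeta_j\rangle=\mathbb E\langle K_mr,r\rangle=\tau_m(K_m)=B(\alpha,\beta).
$$
Applying (3.4) to $X=K_{n_j}-1\otimes K_m$ now gives
$$
\big|\mathbb E\langle K_{n_j}\zeta_j,\zeta_j\rangle-B(\alpha,\beta)\big|\le C_j\varepsilon_m .
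$$
Taking expectations in (3.3), we conclude that
$$
M\,|B(\alpha,\beta)|\le\sqrt{2M}\,\|F\|+\varepsilon_m\sum_{j=0}^{M-1}C_j .
$$
Let $m\to\infty$ with $M$ fixed. By (3.2), $|B(\alpha,\beta)|\le\sqrt{2/M}\,\|F\|$. Finally let $M\to\infty$. ∎

**Lemma 3.2.** *For words $v,w$,*
$$
B(v,w)=\begin{cases}B(e,w')&\text{if }w=vw',\\0&\text{if $v$ is not a prefix of $w$.}\end{cases}
$$

*Proof.* Suppose that $v$ is not a prefix of $w$. If $w$ is not a prefix of $v$ either, take $\gamma=e$. Otherwise $v=wzv'$ for a letter $z$, and we take for $\gamma$ a letter different from $z$. This is where $d\ge2$ is used. In both cases $L_{w\gamma}^*L_v=0$, so Lemma 3.1 gives $B(v,w)=0$.

Now let $w=vw'$ and $n=|v|$. Consider the sesquilinear form $(\xi,\eta)\mapsto B(\xi,\eta w')$ on $\mathcal F_n$. If $\xi\perp\eta$, then $L_{\eta w'}^*L_\xi=0$ by (2.1), so the form vanishes at $(\xi,\eta)$ by Lemma 3.1. Every nonzero vector is thus an eigenvector of the operator representing the form. Hence $B(\xi,\eta w')=c\langle\xi,\eta\rangle$ for a constant $c$. By (3.1),
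$$
B(e,w')=d^{-n}\sum_{|u|=n}B(u,uw')=c=B(v,vw').\qquad∎
$$

Define a bounded operator $\Pi_\Lambda(F)$ on $\mathcal F$ by
$$
\langle\Pi_\Lambda(F)\xi,\eta\rangle=\operatorname*{LIM}_k\;d^{-k}\sum_{|u|=k}\langle L_u^*F(L_u)\xi,\eta\rangle . \tag{3.5}
$$
It depends linearly on $F$, and $\|\Pi_\Lambda(F)\|\le\|F\|$. We write $F_a$ for the map $x\mapsto F(xa)$.

**Proposition 3.3.** *We have $\Pi_\Lambda(F)\in\mathfrak L$, and $\Pi_\Lambda(F_{L_v})=L_v\Pi_\Lambda(F)$ for every word $v$.*

*Proof.* Put $T=\Pi_\Lambda(F)$. For words $v,w$, fact (F1) gives
$$
\langle Tv,w\rangle=\operatorname*{LIM}_k\;d^{-k}\sum_{|u|=k}\big\langle(F(L_u)e)\,v,\;uw\big\rangle .
$$
There are three cases.

- If $w=w'v$, this equals $B_F(e,w')=\langle Te,w'\rangle$.
- If $v=v'w$ with $v'\ne e$, only words of the form $u=u'v'$ contribute. The value is $d^{-|v'|}B_F(v',e)$, which is zero by Lemma 3.2.
- If neither word is a suffix of the other, every term is zero.

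Thus $Tv=(Te)v$ for all $v$. So $T\in\mathfrak L$, with $\widehat T(w)=B_F(e,w)$.

Apply this to $F_{L_v}$ in place of $F$. The coefficient of $w$ in $\Pi_\Lambda(F_{L_v})$ is $B_F(v,w)$. By Lemma 3.2, this is also the coefficient of $w$ in $L_vT$. ∎

## 4. Proof of Theorem A

Now let $\Lambda$ be any set with $|\Lambda|\ge2$.

**Theorem 4.1.** *There is a linear contraction $\Pi\colon C^1(\mathcal B,\mathfrak L)\to\mathfrak L$ such that, for all $T\in\mathfrak L$, $a\in\mathcal B$ and $F\in C^1(\mathcal B,\mathfrak L)$:*

1. $\Pi(x\mapsto xT)=T$;
2. $\Pi(x\mapsto F(x)a)=\Pi(F)\,a$;
3. $\Pi(x\mapsto F(xa))=a\,\Pi(F)$.

*Proof.* Direct the finite subsets $I\subseteq\Lambda$ with $|I|\ge2$ by inclusion. Choose an ultrafilter $\mathcal U$ on this directed set that contains all its tails. Put
$$
T_I(F)=\Pi_I\big(E_I\circ F|_{\mathfrak A_I}\big)\in\mathfrak L_I\subseteq\mathfrak L,\qquad \Pi(F)=\lim_{I\to\mathcal U}T_I(F).
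$$
The limit is taken in the weak operator topology. It exists in $\mathfrak L$ because $\|T_I(F)\|\le\|F\|$. Thus $\Pi$ is a linear contraction.

(1) For $x\in\mathfrak A_I$ we have $E_I(xT)=xE_I(T)$. So (3.5) gives $T_I(x\mapsto xT)=E_I(T)$, which converges to $T$ coefficientwise.

(2) Since $E_I$ is multiplicative, (3.5) gives $T_I(x\mapsto F(x)a)=T_I(F)E_I(a)$. Each coefficient of a product is a finite sum, by (F1). So this converges coefficientwise along $\mathcal U$ to $\Pi(F)a$.

(3) Once $I$ contains the letters of a word $v$, Proposition 3.3 gives $T_I(F_{L_v})=L_vT_I(F)$. Hence (3) holds for $a=L_v$ and every $F$. By linearity and norm continuity it holds for all $a\in\mathfrak A$. This completes the case $\mathcal B=\mathfrak A$.

If $\mathcal B=\mathfrak L$, define a bounded linear map on $\mathfrak L$ by
$$
\Gamma(b)=\Pi(F_b)-b\,\Pi(F).
$$
Clearly $\Gamma(1)=0$. Since $F_{L_vb}=(F_b)_{L_v}$, the case already proved gives $\Gamma(L_vb)=L_v\Gamma(b)$. By Lemma 2.2, $\Gamma=0$, which is (3). ∎

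*Proof of Theorem A.* For $\phi\in C^n(\mathcal B,\mathfrak L)$ define
$$
(h_n\phi)(a_1,\dots,a_{n-1})=\Pi\big(x\mapsto\phi(x,a_1,\dots,a_{n-1})\big).
$$
This is multilinear, and $\|h_n\phi\|\le\|\phi\|$. For fixed $a_1,\dots,a_n$ we have
$$
\begin{aligned}
\partial\phi(x,a_1,\dots,a_n)={}&x\,\phi(a_1,\dots,a_n)-\phi(xa_1,a_2,\dots,a_n)\\
&-\sum_{i=1}^{n-1}(-1)^i\phi(x,a_1,\dots,a_ia_{i+1},\dots,a_n)\\
&-(-1)^n\phi(x,a_1,\dots,a_{n-1})\,a_n .
\end{aligned}
$$
Apply $\Pi$ in the variable $x$. Use property (1) on the first term, (3) on the second, and (2) on the last. With $\psi=h_n\phi$, the result is
$$
\begin{aligned}
(h_{n+1}\partial\phi)(a_1,\dots,a_n)={}&\phi(a_1,\dots,a_n)-a_1\psi(a_2,\dots,a_n)\\
&-\sum_{i=1}^{n-1}(-1)^i\psi(a_1,\dots,a_ia_{i+1},\dots,a_n)\\
&-(-1)^n\psi(a_1,\dots,a_{n-1})\,a_n .
\end{aligned}
$$
That is, $h_{n+1}\partial\phi=\phi-\partial h_n\phi$. ∎

## 5. Proof of Theorem B

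### Part (1)

Let $D\colon\mathcal B\to\mathfrak L$ be a derivation. We first prove that $D$ is bounded, by a gliding hump argument of the kind used by Johnson and Sinclair [JS]. By the closed graph theorem, it suffices to show that each functional $f_w(a)=\widehat{D(a)}(w)$ is bounded.

Suppose that $f_w$ is unbounded. Choose a word $s$ with $|s|>|w|$ and put $S=L_s$. Choose $a_1,a_2,\ldots\in\mathcal B$ inductively so that $\|a_n\|\le2^{-n}$ and
$$
|f_w(a_n)|>n+\|D(b_n)\|+\|D(S^n)\|+\|D(S^{n+1})\|,\qquad\text{where } b_n=\sum_{k<n}S^ka_k .
$$
Let $a=\sum_{k\ge1}S^ka_k$. For each $n$ we can write $a=b_n+S^na_n+S^{n+1}c_n$ with $c_n\in\mathcal B$ and $\|c_n\|\le1$. Then
$$
D(a)=D(b_n)+D(S^n)a_n+D(S^{n+1})c_n+S^nD(a_n)+S^{n+1}D(c_n).
$$
Take the coefficient of $s^nw$. The last term contributes zero, because $|w|<|s|$. The fourth term contributes $f_w(a_n)$. Hence $\|D(a)\|>n$ for every $n$, which is impossible. So $D$ is bounded.

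If $|\Lambda|\ge2$, Theorem A shows that $D$ is inner.

If $\Lambda=\{z\}$, then $\mathfrak L$ is commutative and $n\|D(L_z)\|=\|D(L_z^n)\|\le\|D\|$ for all $n$. So $D$ vanishes on $\mathfrak A$. When $\mathcal B=\mathfrak L$, Lemma 2.2 then gives $D=0$. ∎

### Part (2)

The argument is inspired by Sakai's theorem [Sa] and its proof by semicontinuity (see [Pe, §8.6]), but it is self-contained.

The case $|\Lambda|=1$ was settled above, so let $y,z$ be distinct letters. Let $D\colon\mathfrak A\to\mathfrak A$ be a derivation. By part (1), $D(a)=aT-Ta$ for some $T\in\mathfrak L$. We show that $T\in\mathfrak A$.

Let $\mathcal S$ be the norm-closed span of all $L_w$ and $L_w^*$. Each product $L_u^*L_v$ is $0$, some $L_w$, or some $L_w^*$. Hence $a^*\mathcal Sb\subseteq\mathcal S$ for all $a,b\in\mathfrak A$.

Put $U_k=L_{y^kz}$. If $1\le|w|\le k$, the $(k+1)$st letter of $wy^kz$ is $y$, so $U_k^*L_wU_k=0$. This has two consequences. First,
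$$
\big\|U_k^*YU_k-\langle Ye,e\rangle1\big\|\longrightarrow0\qquad(Y\in\mathcal S). \tag{5.1}
$$
Second, let $p$ be a finite linear combination of the $L_w$ with $\|pe\|=1$. Then $U_k^*p^*pU_k=1$ for all large $k$, so $pU_k$ is an isometry in $\mathfrak A$.

Let $X$ be the real or the imaginary part of $T$. For every isometry $V\in\mathfrak A$ we have $T-V^*TV=V^*D(V)\in\mathcal S$. Since $\mathcal S$ is self-adjoint,
$$
X-V^*XV\in\mathcal S. \tag{5.2}
$$

Let $\mu_+$ and $\mu_-$ be the maximum and minimum of the spectrum of $X$, and let $\varepsilon>0$. Choose finite linear combinations $p_\pm$ of the $L_w$ with
$$
\|p_\pm e\|=1,\qquad |\langle Xp_\pm e,p_\pm e\rangle-\mu_\pm|<\varepsilon .
$$
Choose $k$ so large that $V_\pm=p_\pm U_k$ are isometries. Since $V_\pm e=(p_\pm e)y^kz$, equation (2.2) gives $\langle XV_\pm e,V_\pm e\rangle=\langle Xp_\pm e,p_\pm e\rangle$.

By (5.2), the self-adjoint operator $Y=V_+^*XV_+-V_-^*XV_-$ lies in $\mathcal S$. It satisfies $\langle Ye,e\rangle>\mu_+-\mu_--2\varepsilon$. By (5.1) there is an $l$ with
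$$
U_l^*YU_l\ge(\mu_+-\mu_--3\varepsilon)1 .
$$
For the isometries $W_\pm=V_\pm U_l\in\mathfrak A$ we obtain
$$
\mu_+1\;\ge\;W_+^*XW_+\;=\;U_l^*YU_l+W_-^*XW_-\;\ge\;(\mu_+-3\varepsilon)1 .
$$
Thus $X$ is within $3\varepsilon$ of $(X-W_+^*XW_+)+\mu_+1$, which lies in $\mathcal S$ by (5.2). As $\varepsilon$ is arbitrary, $X\in\mathcal S$. Hence $T\in\mathcal S$.

By (F3), the Cesàro means of every element of $\mathcal S$ converge to it in norm, and $\Sigma_k(T)\in\mathfrak A$. Therefore $T\in\mathfrak A$. ∎

## 6. Proof of Proposition C

### Part (1)

Here $\mathfrak A=A(\mathbb D)$ and $\mathfrak L=H^\infty\subset L^\infty(\mathbb T)$. Define $\psi\colon\mathcal B\to L^\infty(\mathbb T)$ by $\psi(f)=f'(0)\bar z$. Then
$$
\partial\psi(f,g)=g'(0)\,\frac{f-f(0)}{z}+f'(0)\,\frac{g-g(0)}{z}
$$
is a bounded $2$-cocycle with values in $H^\infty$.

Suppose that it equals $\partial\chi$ for a bounded linear map $\chi\colon\mathcal B\to H^\infty$. Then $D=\psi-\chi$ is a bounded derivation into $L^\infty(\mathbb T)$. From $n\|D(z)\|=\|D(z^n)\|\le\|D\|$ we get $D(z)=0$. Thus $\bar z=\chi(z)\in H^\infty$, a contradiction. ∎

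### Part (2)

Let $\pi(a)\in\mathcal F_1$ be the degree-one part of $ae$. Then $\pi\colon\mathfrak A\to\mathcal F_1$ is a contraction, and
$$
\pi(ab)=\widehat a(e)\pi(b)+\widehat b(e)\pi(a).
$$
For a bounded $n$-linear form $\omega$ on $\mathcal F_1$, put $\phi_\omega(a_1,\dots,a_n)=\omega(\pi(a_1),\dots,\pi(a_n))$. The displayed identity makes $\partial\phi_\omega$ telescope to zero.

Suppose that $H^n(\mathfrak A,\mathbb C)=0$. By the open mapping theorem there is a constant $C$ such that each $\phi_\omega$ equals $\partial\psi$ for some $\psi$ with $\|\psi\|\le C\|\omega\|$. For letters $z_1,\dots,z_n$ this gives
$$
\omega(z_1,\dots,z_n)=\sum_{i=1}^{n-1}(-1)^i\psi(L_{z_1},\dots,L_{z_iz_{i+1}},\dots,L_{z_n}).
$$
Let the letters range over a set $I\subset\Lambda$ of size $N$. In the $i$th term, fix the $n-2$ letters other than $z_i,z_{i+1}$. By (2.1), the squared moduli of that term, summed over $z_i$ and $z_{i+1}$, total at most $\|\psi\|^2$. Therefore
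$$
\Big(\sum_{z_1,\dots,z_n\in I}|\omega(z_1,\dots,z_n)|^2\Big)^{1/2}\le(n-1)\,C\,N^{(n-2)/2}\,\|\omega\|. \tag{6.1}
$$

We contradict this with the standard Kahane–Salem–Zygmund construction. Let the coefficients of $\omega$ be independent random signs on $I^n$ and zero elsewhere. For fixed unit vectors $\xi_i\in\ell^2(I)$, Hoeffding's inequality gives
$$
\mathbb P\big(|\omega(\xi_1,\dots,\xi_n)|>t\big)\le4\exp(-t^2/4).
$$
The unit sphere of $\ell^2(I)$ has a $1/(2n)$-net with at most $(1+4n)^{2N}$ points. The norm $\|\omega\|$ is at most twice the maximum of $|\omega|$ over $n$-tuples from this net. A union bound yields a choice of signs with $\|\omega\|\le c_n\sqrt N$, where $c_n$ depends only on $n$.

For this choice, (6.1) gives $N^{n/2}\le(n-1)Cc_nN^{(n-1)/2}$, which fails for large $N$. ∎

**Remark.** The groups $H^n(\mathfrak A,\mathfrak A)$ for $n\ge2$ and $|\Lambda|\ge 2$ are not determined here. Theorem A provides primitives with values in $\mathfrak L$, and only in degree one have we shown that they can be taken in $\mathfrak A$.
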